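\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\co}{\operatorname{co}}

\title{A short proof of the sharp stability of the\\
Brunn-Minkowski inequality for nearly convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brunn-Minkowski inequality asserts that $|tA+(1-t)B|\geq |A|$ for measurable sets $A,B\subset\R^n$ of equal volume. Figalli, van Hintum, and Tiba showed that if equality holds up to a relative error $\delta$, and the sets fill their convex hulls up to a relative error $\gamma$, then, after a translation, $|A\triangle B|=O_n\big(\sqrt{(\delta+\gamma)/t}\big)|A|$ for $t\leq 1/2$. We give a short proof of this theorem. It yields the stronger bound $O_n\big(\sqrt{\delta/t}+\gamma/t\big)|A|$, with an explicit constant and no smallness assumption. We view the optimal transport $T$ as a function of the intermediate point $tx+(1-t)T(x)$, in which it is globally Lipschitz, and integrate along rays. No regularity theory and no earlier stability result is used.
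\end{abstract}

\section{Introduction}

Let $A,B\subset\R^n$ be measurable sets of the same positive, finite volume, and let $t\in(0,1/2]$. By the Brunn-Minkowski inequality,
$$|tA+(1-t)B|\geq |A|,$$
and equality forces $A$ and $B$ to be translates of one convex set, up to null sets. We refer to \cite{Gardner} for the place of this inequality in geometry and analysis. The stability problem asks how close $A$ and $B$ must be to this situation when the left-hand side is at most $(1+\delta)|A|$.

For convex sets, Figalli, Maggi, and Pratelli \cite{FMP09,FMP10} used mass transportation to prove that $|A\triangle B|=O_n(\sqrt{\delta/t})|A|$ up to translation. For $n\geq2$ both exponents are optimal, as one sees by taking two boxes. Figalli, van Hintum, and Tiba carried the transport method over to nearly convex sets.

\begin{thm}[{\cite[Theorem 1.2]{OT}}]\label{FHT}
Given $n\in\mathbb{N}$ and $t\in(0,1/2]$, there are computable constants $c_n,d_{n,t},g_{n,t}>0$ with the following property. If $0\leq\delta<d_{n,t}$, $0\leq\gamma<g_{n,t}$, and $A,B\subset\R^n$ are measurable sets of equal volume with
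\begin{equation}\label{hyp}
|tA+(1-t)B|\leq(1+\delta)|A|\qquad\text{and}\qquad|\co(A)\setminus A|+|\co(B)\setminus B|\leq\gamma|A|,
\end{equation}
then, up to translation, $|A\triangle B|\leq c_n\sqrt{\frac{\delta+\gamma}{t}}\,|A|$.
\end{thm}

The purpose of this paper is to give a short proof of Theorem~\ref{FHT}, in the following stronger form.

\begin{thm}\label{main}
Let $n\in\mathbb{N}$, $t\in(0,1/2]$, and $\delta,\gamma\geq0$. If $A,B\subset\R^n$ are measurable sets of equal volume satisfying \eqref{hyp}, then, up to translation,\footnote{The inequality holds with $A+v$ in place of $A$, for some $v\in\R^n$.}
$$|A\triangle B|\leq(2n)^{n+12}\left(\sqrt{\frac{\delta}{t}}+\frac{\gamma}{t}\right)|A|.$$
\end{thm}

Theorem~\ref{FHT} follows for all $\delta,\gamma\geq 0$, with $c_n=2(2n)^{n+12}$. Indeed, if $\gamma\leq t$ then $\gamma/t\leq\sqrt{\gamma/t}$, while if $\gamma>t$ the trivial bound $|A\triangle B|\leq2|A|$ is enough.

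The better dependence on $\gamma$ matters when the result is combined with the following linear stability theorem, which plays no role in the proof of Theorem~\ref{main}.

\begin{thm}[{\cite[Theorem 1.4]{BMStab}}]\label{linear}
Given $n\in\mathbb{N}$ and $t\in(0,1/2]$, there are $c_{n,t},d_{n,t}>0$ such that, for $0\leq\delta<d_{n,t}$, the first inequality in \eqref{hyp} implies the second with $\gamma=c_{n,t}\delta$, for all measurable sets $A,B\subset\R^n$ of equal volume.
\end{thm}

As noted in \cite{OT}, Theorems~\ref{FHT} and~\ref{linear} together give the sharp power of $\delta$ for arbitrary sets, but not the sharp power of $t$. With Theorem~\ref{main} one gets both, and so recovers \cite[Theorem 1.5]{BMStab}.

\begin{cor}\label{cor}
Let $A,B\subset\R^n$ be measurable sets of equal volume with $|tA+(1-t)B|\leq(1+\delta)|A|$, where $t\in(0,1/2]$ and $\delta\geq 0$ is small enough in terms of $n$ and $t$. Then, up to translation,
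$$|A\triangle B|\leq2(2n)^{n+12}\sqrt{\frac{\delta}{t}}\,|A|.$$
\end{cor}

Stability for arbitrary sets was obtained in qualitative form by Christ \cite{Christ}, and in quantitative form, with small exponents, by Figalli and Jerison \cite{FJ}. Sharp bounds were found by Barchiesi and Julin \cite{BJ} when one of the sets is convex, and by van Hintum, Spink, and Tiba when $A=B$ \cite{HST1} and in the plane \cite{HST2}. The general case was settled in \cite{BMStab}. The sharp stability of the Pr\'ekopa-Leindler inequality \cite{PL}, and its recent simpler proof by Machado and Ramos \cite{MR}, both take Brunn-Minkowski stability as an input.

We know of two earlier proofs of Theorem~\ref{FHT}. The one in \cite{OT} is the closest to ours. It uses Christ's theorem to reduce to cone-like sets, then Caffarelli's regularity theory and elliptic estimates, and finally an average over random affine images of the sets. The other is to invoke \cite[Theorem 1.5]{BMStab}, whose proof relies on Theorem~\ref{linear} and on a fine partition of space into cones. Our argument needs none of these ingredients, nor the convex case. It uses the theorems of Brenier, John, and Rademacher, the area formula, and the Brunn-Minkowski inequality on the line.

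\subsection{Notation and conventions}

We write $|E|$ for the outer Lebesgue measure of a subset $E$ of $\R^n$ or $\R$, $\co(E)$ for its convex hull, and $d(z,E)$ for the Euclidean distance from $z$ to $E$. The origin is $o$, the closed ball with center $p$ and radius $r$ is $B^n(p,r)$, and $\omega_n=|B^n(o,1)|$. The uniform probability measure on the unit sphere $\Sph$ is $\sigma$. The identity matrix is $I$, and $\|\cdot\|$ is the operator norm. A \emph{convex body} is a compact convex set with nonempty interior. If a convex body $K$ contains $o$, its radial function is $\rho_K(\theta):=\max\{s\geq0:s\theta\in K\}$ for $\theta\in\Sph$.

Throughout, $t\in(0,1/2]$, $0<|A|=|B|<\infty$, and
$$S:=tA+(1-t)B,\qquad \varepsilon:=\sqrt{\frac{\delta}{t}}+\frac{\gamma}{t}.$$

\subsection{Overview of the proof}

Let $T$ be the optimal transport from $A$ to $B$. As in \cite{FMP09}, a small deficit forces $DT$ to be close to $I$ on average over $A$. To compare the two sets one wants to integrate this information out to the boundary. The obstacle is that $T$ may jump across the holes of $A$, however small these are. In \cite{OT} the map is taken between convex sets containing $A$ and $B$, and only a one-sided bound on its derivative is available in the holes. Much of the work there goes into making do with that bound.

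We remove the obstacle by using $z=tx+(1-t)T(x)$ as the independent variable. The map $z\mapsto x$ extends to a $1/t$-Lipschitz map $X$ on all of $\R^n$, with values in the closed convex hull of $A$. The deficit controls $DX-I$ on the whole sumset $S$, and crossing a hole of $S$ costs at most $1/t$ times its length. Along a ray, the holes of $S$ are bounded by those of $A$ and $B$, by the one-dimensional Brunn-Minkowski inequality.

The individual tools are known. The change of variables is Minty's parametrization of a monotone map \cite{Minty} (see also \cite{AA}), and $X$ is a rescaled proximal map in the sense of Moreau \cite{Moreau}. The injectivity and density bounds for $tx+(1-t)T(x)$ underlie McCann's proof of the Brunn-Minkowski inequality \cite{McCann}. Extracting stability from the arithmetic-geometric mean inequality follows \cite{FMP09}. Integrating along rays from a variable center, and converting an average distance into a volume, follows \cite{OT}. What we add is the use of the Lipschitz bound to cross the holes of the sumset, together with the estimate for these holes along rays.

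\subsection{Outline of the proof of Theorem~\ref{main}}

Let $K$ and $L$ be the closed convex hulls of $A$ and $B$.
\begin{enumerate}
\setcounter{enumi}{-1}
\item Put $L$ in John's position (Proposition~\ref{reduction}).
\item Construct $X\colon\R^n\to K$ with $\|DX-I\|\leq1/t$ and $\int_S\|DX-I\|\leq4\sqrt{\delta/t}\,|A|$ (Proposition~\ref{transport}).
\item Translate $A$ and $B$ so that a typical point $x_0\in A$ and its image $T(x_0)$ both lie at the origin. Integrating along rays shows that $(t\rho_K(\theta)+(1-t)\rho_L(\theta))\theta$ is on average within $16n\varepsilon$ of $K$ (Proposition~\ref{rays}).
\item Deduce that $|L\setminus K|=O_n(\varepsilon)$ (Proposition~\ref{volume}).
\end{enumerate}

\section{Initial reduction}

\subsection{Setup}

\begin{defn}\label{normalized}
A quadruple $(A,B,K,L)$ is \emph{normalized} if $K,L$ are convex bodies, $A\subset K$ and $B\subset L$ are $\sigma$-compact sets of equal volume, $\varepsilon\leq1/(256n^3)$, and
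$$|S|\leq(1+\delta)|A|,\qquad|K\setminus A|+|L\setminus B|\leq\gamma|A|,\qquad B^n(o,1)\subset L\subset B^n(o,n).$$
\end{defn}

For such a quadruple $S$ is $\sigma$-compact, hence measurable. Since $|A|\leq|L|\leq(1+\gamma)|A|$, we also have
\begin{equation}\label{basic}
\delta\leq t,\qquad\gamma<\tfrac14,\qquad\tfrac12\omega_n\leq|A|\leq n^n\omega_n.
\end{equation}

\subsection{Proposition}

\begin{prop}\label{reduction}
It suffices to prove the conclusion of Theorem~\ref{main} for sets $A,B$ that belong to a normalized quadruple.
\end{prop}

\subsection{Proof of Proposition~\ref{reduction}}

\begin{proof}
If $\varepsilon>1/(256n^3)$, then $|A\triangle B|\leq2|A|\leq(2n)^9\varepsilon|A|$ and we are done. Otherwise, let $K,L$ be the closures of $\co(A),\co(B)$. Taking the closure does not change the volume of a convex set, so $K$ and $L$ have positive finite volume and are convex bodies. Keeping $K$ and $L$, replace $A$ and $B$ by $\sigma$-compact subsets of full measure; this can only shrink $S$. By John's theorem \cite{John}, some invertible affine map sends $L$ to a body lying between $B^n(o,1)$ and $B^n(o,n)$. Apply it to all four sets. It commutes with forming $tA+(1-t)B$, preserves ratios of volumes, and sends translates to translates.
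\end{proof}

\section{Intermediate propositions}

We use Brenier's theorem \cite{Brenier} in the following form. If $A,B\subset\R^n$ are bounded measurable sets of equal positive volume, there is a convex function $\varphi\colon\R^n\to\R$ such that $T:=\nabla\varphi$, defined almost everywhere, pushes Lebesgue measure on $A$ forward to Lebesgue measure on $B$. We call $T$ the optimal transport from $A$ to $B$.

We also use that a Lipschitz map $F\colon\R^n\to\R^n$ is differentiable almost everywhere, and that by the area formula
\begin{equation}\label{area}
|F(E)|\leq\int_E|\det DF|\,dz\qquad\text{for every compact }E\subset\R^n;
\end{equation}
see \cite[Chapter 3]{EG}.

\subsection{Propositions}

\begin{prop}\label{transport}
Let $(A,B,K,L)$ be normalized, let $T$ be the optimal transport from $A$ to $B$, and set $Z(x):=tx+(1-t)T(x)$. There is a Lipschitz map $X\colon\R^n\to K$ such that
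\begin{enumerate}
\item $X(Z(x))=x$ for almost every $x\in A$,
\item $\|DX-I\|\leq1/t$ almost everywhere in $\R^n$, and
\item $\int_S\|DX-I\|\,dz\leq4\sqrt{\delta/t}\,|A|$.
\end{enumerate}
Moreover, if $x$ is uniformly distributed in $A$, then $Z(x)$ has a density bounded by $1/|A|$.
\end{prop}

\begin{defn}\label{eta}
For convex bodies $K,L$ containing $o$, let
$$z_\theta:=\big(t\rho_K(\theta)+(1-t)\rho_L(\theta)\big)\theta\qquad\text{and}\qquad\eta(K,L):=\int_{\Sph}d(z_\theta,K)\,d\sigma(\theta).$$
\end{defn}

\begin{prop}\label{rays}
Let $(A,B,K,L)$ be normalized. There are $x_0\in A$ and $y_0\in B$ such that
$$B^n\big(o,\tfrac1{2n}\big)\subset L-y_0\subset B^n(o,2n)\qquad\text{and}\qquad\eta(K-x_0,L-y_0)\leq16n\varepsilon.$$
\end{prop}

\begin{prop}\label{volume}
Let $K,L$ be convex bodies with $o\in K$ and $B^n(o,\frac1{2n})\subset L\subset B^n(o,2n)$. If $\eta(K,L)\leq1/(16n^2)$, then
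$$|L\setminus K|\leq32n^3(2n)^n\omega_n\,\eta(K,L).$$
\end{prop}

\subsection{Auxiliary Lemmas}

The first lemma is a form of the refined Young inequality of Kittaneh and Manasrah \cite{KM}. The second is the classical potential estimate behind the Poincar\'e inequality (cf.\ \cite[Section 7.8]{GT}). Both are proved in Section~\ref{lemmaproofs}.

\begin{lem}\label{young}
Let $a,b\geq0$ satisfy $ta+(1-t)b=1$. Then $w:=(1-a^tb^{1-t})/t$ is nonnegative, and $|a-1|\leq w+2\sqrt w$.
\end{lem}

\begin{lem}\label{average}
For a Borel function $f\colon\R^n\to[0,\infty)$ and $p\in\R^n$, let
$$\mathcal{R}[f](p):=\int_{\Sph}\int_0^\infty f(p+s\theta)\,ds\,d\sigma(\theta).$$
If $p$ is a random point with density bounded by $1/V$, where $0<V\leq n^n\omega_n$, then
$$\EE\,\mathcal{R}[f](p)\leq\frac nV\int_{\R^n}f\,dz.$$
\end{lem}

\subsection{Proofs of propositions}

\subsubsection{Proof of Proposition~\ref{transport}}

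\begin{proof}
Write $T=\nabla\varphi$. For $z\in\R^n$, let $X(z)$ be the unique maximizer over $K$ of the strongly concave function
$$f_z(x):=\langle z,x\rangle-\tfrac t2|x|^2-(1-t)\varphi(x),$$
and define $Y(z)$ by $tX(z)+(1-t)Y(z)=z$. If $\varphi$ is differentiable at $x\in A$, then $x$ is a critical point of $f_{Z(x)}$, hence its maximizer. Therefore
\begin{equation}\label{inverse}
X(Z(x))=x\quad\text{and}\quad Y(Z(x))=T(x)\qquad\text{for almost every }x\in A,
\end{equation}
which gives (1).

Strong concavity gives $f_z(X(z))-f_z(X(z'))\geq\frac t2|X(z)-X(z')|^2$. Adding the same inequality with $z$ and $z'$ exchanged, we get
$$\langle z-z',X(z)-X(z')\rangle\geq t|X(z)-X(z')|^2,$$
so $X$ is $1/t$-Lipschitz. The function $h(z):=\max_Kf_z$ is convex, and $X(z)$ is a subgradient of $h$ at $z$. As $X$ is continuous, $X=\nabla h$. Hence, almost everywhere, $DX$ is symmetric with eigenvalues $a_1,\dots,a_n\in[0,1/t]$. This gives (2). It also shows that $DY=(I-tDX)/(1-t)$ has eigenvalues $b_1,\dots,b_n\geq0$ with $ta_i+(1-t)b_i=1$.

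Let $\mu$ be the push-forward under $Z$ of Lebesgue measure on $A$. It has mass $|A|$ and is concentrated on $S$. Let $E$ be compact. By \eqref{inverse}, for almost every $x\in A$ with $Z(x)\in E$ we have $x\in X(E)$ and $T(x)\in Y(E)$. Since $T$ preserves measure, \eqref{area} yields
$$\mu(E)\leq|X(E)|\leq\int_E\det DX\,dz\qquad\text{and}\qquad\mu(E)\leq|Y(E)|\leq\int_E\det DY\,dz.$$
By inner regularity, $\mu$ has a density $m$ that is bounded by both determinants. So, almost everywhere,
$$m\leq(\det DX)^t(\det DY)^{1-t}=\prod_{i=1}^na_i^tb_i^{1-t}.$$
By Lemma~\ref{young} every factor is at most $1$. Thus $m\leq1$, which is the last assertion of the proposition, and $m\leq a_i^tb_i^{1-t}$ for each $i$. Using the lemma again,
$$\|DX-I\|=\max_i|a_i-1|\leq\frac{1-m}{t}+2\sqrt{\frac{1-m}{t}}.$$
Finally, $\int_S(1-m)\,dz=|S|-|A|\leq\delta|A|$. The Cauchy-Schwarz inequality and $\delta\leq t\leq1/2$ now give
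$$\int_S\|DX-I\|\,dz\leq\left(\frac\delta t+2\sqrt{\frac{(1+\delta)\delta}{t}}\right)|A|\leq4\sqrt{\frac\delta t}\,|A|,$$
which is (3).
\end{proof}

\subsubsection{Proof of Proposition~\ref{rays}}

\begin{proof}
Take $T,Z,X$ from Proposition~\ref{transport}, and let $g:=\|DX-I\|$, with $g:=0$ where $X$ is not differentiable. Choose $x_0$ uniformly at random in $A$, and put $y_0:=T(x_0)$ and $z_0:=Z(x_0)$. Almost surely $y_0\in B$ and $X(z_0)=x_0$. Each of the three points has density bounded by $1/|A|$. So by Lemma~\ref{average}, \eqref{basic}, and Proposition~\ref{transport}(3), the random variable
$$\Phi:=\mathcal{R}[g\mathbf{1}_S](z_0)+\frac1t\mathcal{R}[\mathbf{1}_{K\setminus A}](x_0)+\frac1t\mathcal{R}[\mathbf{1}_{L\setminus B}](y_0)$$
satisfies $\EE\,\Phi\leq n(4\sqrt{\delta/t}+\gamma/t)\leq4n\varepsilon$. By Markov's inequality, $\Phi\leq16n\varepsilon$ with probability at least $3/4$. The body $(1-\frac1{2n})L$ is contained in $L$ and has volume at least $|L|/2$, so it contains $y_0$ with probability at least $\frac12-\gamma>\frac14$. Fix an outcome for which all of these events occur. By convexity $y_0+\frac1{2n}L\subset L$, and hence $B^n(y_0,\frac1{2n})\subset L\subset B^n(y_0,2n)$.

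Translate $A,K$ by $-x_0$, translate $B,L$ by $-y_0$, and replace $X$ by $X(\cdot+z_0)-x_0$. Then $S$ and $g$ are both translated by $-z_0$. We may therefore assume that $x_0=y_0=z_0=o$, so that $o\in A\cap B$ and $X(o)=o$, while $X$ still takes values in $K$. It remains to show that $\eta(K,L)\leq\Phi$.

For $\theta\in\Sph$ and $E\subset\R^n$, write $E_\theta:=\{s\geq0:s\theta\in E\}$. Let
$$J_\theta:=tK_\theta+(1-t)L_\theta=[0,|z_\theta|],\qquad\text{so that}\qquad|J_\theta|=t|K_\theta|+(1-t)|L_\theta|.$$
The sets $A_\theta$ and $B_\theta$ are $\sigma$-compact and nonempty, as they contain $0$, and $tA_\theta+(1-t)B_\theta\subset J_\theta\cap S_\theta$. The Brunn-Minkowski inequality on the line gives $|J_\theta\cap S_\theta|\geq t|A_\theta|+(1-t)|B_\theta|$. Subtracting,
\begin{equation}\label{holes}
|J_\theta\setminus S_\theta|\leq t|K_\theta\setminus A_\theta|+(1-t)|L_\theta\setminus B_\theta|.
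\end{equation}
For almost every $\theta$, at almost every point of the ray in direction $\theta$ the map $X$ is differentiable and $g\leq1/t$. For such $\theta$ we integrate the derivative of the Lipschitz function $s\mapsto X(s\theta)-s\theta$, which vanishes at $0$. As $X(z_\theta)\in K$, we obtain
\begin{align*}
d(z_\theta,K)&\leq|X(z_\theta)-z_\theta|\leq\int_{J_\theta}g(s\theta)\,ds\leq\int_{S_\theta}g(s\theta)\,ds+\frac1t|J_\theta\setminus S_\theta|\\
&\leq\int_{S_\theta}g(s\theta)\,ds+\frac1t|K_\theta\setminus A_\theta|+\frac1t|L_\theta\setminus B_\theta|,
\end{align*}
using \eqref{holes} in the last step. The average of the last line over $\theta$ is exactly $\Phi$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{volume}}

\begin{proof}
We first show that $K$ contains a ball of definite size around $o$. Let $r:=d(o,\partial K)$, so that $B^n(o,r)\subset K$. A supporting hyperplane at a boundary point closest to $o$ gives a unit vector $e$ with $\langle x,e\rangle\leq r$ for all $x\in K$. Thus $\langle z_\theta,e\rangle\leq r+d(z_\theta,K)$. Since $|z_\theta|\geq(1-t)\rho_L(\theta)\geq\frac1{4n}$, it follows that
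$$\frac1{4n}\max\{\langle\theta,e\rangle,0\}\leq r+d(z_\theta,K).$$
The average of $\max\{\langle\theta,e\rangle,0\}$ is at least $\frac12\int\langle\theta,e\rangle^2\,d\sigma=\frac1{2n}$. Hence $r\geq\frac1{8n^2}-\eta(K,L)\geq\frac1{16n^2}$.

Consequently, for every $\theta$,
$$z_\theta\in K+B^n\big(o,d(z_\theta,K)\big)\subset\big(1+16n^2d(z_\theta,K)\big)K.$$
By the definition of $z_\theta$, this says that
$$(1-t)\big(\rho_L(\theta)-\rho_K(\theta)\big)\leq16n^2d(z_\theta,K)\,\rho_K(\theta).$$
In the directions where $\rho_K(\theta)<\rho_L(\theta)$, both radii are at most $2n$. Using $1-t\geq 1/2$, in these directions we get
$$\rho_L(\theta)^n-\rho_K(\theta)^n\leq n(2n)^{n-1}\big(\rho_L(\theta)-\rho_K(\theta)\big)\leq32n^3(2n)^nd(z_\theta,K).$$
The proposition follows, since $|L\setminus K|=\omega_n\int_{\Sph}\max\{\rho_L^n-\rho_K^n,0\}\,d\sigma$.
\end{proof}

\subsection{Proofs of Lemmas}\label{lemmaproofs}

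\subsubsection{Proof of Lemma~\ref{young}}

\begin{proof}
Let $s:=|\sqrt a-\sqrt b|$. By the arithmetic-geometric mean inequality with weights $2t$ and $1-2t$,
$$a^tb^{1-t}\leq2t\sqrt{ab}+(1-2t)b=ta+(1-t)b-ts^2=1-ts^2,$$
so $s^2\leq w$. As $1$ lies between $a$ and $b$, we conclude that
$$|a-1|\leq|a-b|=s\big(s+2\min\{\sqrt a,\sqrt b\}\big)\leq s^2+2s\leq w+2\sqrt w.\qedhere$$
\end{proof}

\subsubsection{Proof of Lemma~\ref{average}}

\begin{proof}
In polar coordinates, $\mathcal{R}[f](p)=\frac1{n\omega_n}\int f(z)|z-p|^{1-n}\,dz$. Fix $z$, and define $R\leq n$ by $\omega_nR^n=V$. Among probability densities bounded by $1/V$, the expectation of $|z-p|^{1-n}$ is largest for the uniform density on $B^n(z,R)$. Therefore $\EE\,|z-p|^{1-n}\leq n\omega_nR/V$, and Fubini's theorem gives $\EE\,\mathcal{R}[f](p)\leq\frac RV\int f\,dz$.
\end{proof}

\section{Putting it all together: Proof of Theorem~\ref{main}}

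\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, we may assume that $(A,B,K,L)$ is normalized. Translate $A,K$ by $-x_0$ and $B,L$ by $-y_0$, with $x_0,y_0$ as in Proposition~\ref{rays}. Then $\eta(K,L)\leq16n\varepsilon\leq1/(16n^2)$, so Proposition~\ref{volume} applies. Since $\omega_n\leq2|A|$ by \eqref{basic}, it gives
$$|L\setminus K|\leq2^{10}n^4(2n)^n\varepsilon|A|.$$
Using $|A|=|B|$ and $2\gamma\leq\varepsilon$, we obtain
$$|A\triangle B|=2|B\setminus A|\leq2|L\setminus K|+2|K\setminus A|\leq\big(2^{11}n^4(2n)^n+1\big)\varepsilon|A|\leq(2n)^{n+12}\varepsilon|A|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $c_{n,t},d_{n,t}$ from Theorem~\ref{linear}, and assume $\delta<\min\{d_{n,t},t/c_{n,t}^2\}$. Then \eqref{hyp} holds with $\gamma=c_{n,t}\delta$, and $\gamma/t\leq\sqrt{\delta/t}$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{FvHT25}

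\bibitem[AA99]{AA}
G.~Alberti and L.~Ambrosio.
A geometrical approach to monotone functions in $\R^n$.
\emph{Math. Z.} 230 (1999), 259--316.

\bibitem[BJ17]{BJ}
M.~Barchiesi and V.~Julin.
Robustness of the Gaussian concentration inequality and the Brunn-Minkowski inequality.
\emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No.~80.

\bibitem[Bre91]{Brenier}
Y.~Brenier.
Polar factorization and monotone rearrangement of vector-valued functions.
\emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem[Chr12]{Christ}
M.~Christ.
Near equality in the Brunn-Minkowski inequality.
arXiv:1207.5062, 2012.

\bibitem[EG92]{EG}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}.
CRC Press, 1992.

\bibitem[FJ17]{FJ}
A.~Figalli and D.~Jerison.
Quantitative stability for the Brunn-Minkowski inequality.
\emph{Adv. Math.} 314 (2017), 1--47.

\bibitem[FMP09]{FMP09}
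A.~Figalli, F.~Maggi, and A.~Pratelli.
A refined Brunn-Minkowski inequality for convex sets.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2511--2519.

\bibitem[FMP10]{FMP10}
A.~Figalli, F.~Maggi, and A.~Pratelli.
A mass transportation approach to quantitative isoperimetric inequalities.
\emph{Invent. Math.} 182 (2010), 167--211.

\bibitem[FvHT23]{BMStab}
A.~Figalli, P.~van Hintum, and M.~Tiba.
Sharp quantitative stability of the Brunn-Minkowski inequality.
arXiv:2310.20643, 2023.

\bibitem[FvHT24]{OT}
A.~Figalli, P.~van Hintum, and M.~Tiba.
Sharp stability of the Brunn-Minkowski inequality via optimal mass transportation.
arXiv preprint, July 2024.

\bibitem[FvHT25]{PL}
A.~Figalli, P.~van Hintum, and M.~Tiba.
Sharp quantitative stability for the Pr\'ekopa-Leindler and Borell-Brascamp-Lieb inequalities.
arXiv:2501.04656, 2025.

\bibitem[Gar02]{Gardner}
R.~J. Gardner.
The Brunn-Minkowski inequality.
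\emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, 2001.

\bibitem[vHST19]{HST2}
P.~van Hintum, H.~Spink, and M.~Tiba.
Sharp quantitative stability of the planar Brunn-Minkowski inequality.
arXiv:1911.11945, 2019.

\bibitem[vHST22]{HST1}
P.~van Hintum, H.~Spink, and M.~Tiba.
Sharp stability of Brunn-Minkowski for homothetic regions.
\emph{J. Eur. Math. Soc.} 24 (2022), 4207--4223.

\bibitem[Joh48]{John}
F.~John.
Extremum problems with inequalities as subsidiary conditions.
In \emph{Studies and Essays Presented to R.~Courant}, Interscience, 1948, 187--204.

\bibitem[KM10]{KM}
F.~Kittaneh and Y.~Manasrah.
Improved Young and Heinz inequalities for matrices.
\emph{J. Math. Anal. Appl.} 361 (2010), 262--269.

\bibitem[MR26]{MR}
J.~M. Machado and J.~P.~G. Ramos.
A height transportation approach to the quantitative Pr\'ekopa-Leindler inequality.
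arXiv:2611.03295, 2026.

\bibitem[McC97]{McCann}
R.~J. McCann.
A convexity principle for interacting gases.
\emph{Adv. Math.} 128 (1997), 153--179.

\bibitem[Min62]{Minty}
G.~J. Minty.
Monotone (nonlinear) operators in Hilbert space.
\emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem[Mor65]{Moreau}
J.-J. Moreau.
Proximit\'e et dualit\'e dans un espace hilbertien.
\emph{Bull. Soc. Math. France} 93 (1965), 273--299.

\end{thebibliography}

\end{document}
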